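\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}

\begin{document}

\title[Irreducibility of the generalized Severi varieties]{A short proof of the irreducibility of the generalized Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zahariuc's theorem that the irreducible nodal plane curves of given degree and genus, with prescribed contact with a line at some fixed and some mobile points, form an irreducible variety. The fixed points need only be distinct. Harris's theorem is not used, and follows as a special case.
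\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $V_{d,g}\subset|\OO_{\PP^2}(d)|$ be the Severi variety, whose points are the irreducible nodal plane curves of degree $d$ and geometric genus $g$. The following statement was asserted by Severi in 1921 and proved by Harris in 1986.

\begin{theo}[\cite{Se21,Ha86}]
For $0\le g\le\binom{d-1}{2}$, the variety $V_{d,g}$ is irreducible.
\end{theo}

The classical strategy has three parts:

(1) near a rational nodal curve, the sheets of $V_{d,g}$ correspond to the choices of $g$ nodes to be smoothed;

(2) monodromy permutes these choices transitively;

(3) every component of $V_{d,g}$ has a rational nodal curve in its closure.

The difficulty lies in (3). Harris degenerates the curves until they contain a line $L$. The residual curve may be highly tangent to $L$, and the proof goes on to analyze deformations of the resulting tacnodes; see also \cite[\S6E]{HM98}. Ran \cite{Ra86} gave another proof, Tyomkin \cite{Ty07} extended Harris's method to Hirzebruch surfaces, and Christ, He and Tyomkin \cite{CHT23,CHT25} found tropical proofs valid in every characteristic.

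The residual curves move in \emph{generalized} Severi varieties, where the orders of contact with $L$ are prescribed at some fixed and some mobile points. Caporaso and Harris \cite{CH98} used these varieties to count plane curves. Zahariuc \cite{Za17} proved that they are irreducible, provided that the curves are required to be irreducible and the fixed points are general. His proof is an induction on the degree which replaces (1)--(3). He degenerates the plane and describes the limiting moduli space using the main degeneration theorem of \cite{CH98} and Li's relative stable maps \cite{Li02}. He then joins its relevant components by explicit maps to expanded targets, and exhibits a point where the total space is smooth.

The purpose of this paper is to prove that theorem more simply, and for arbitrary distinct fixed points (Theorem \ref{main}). We return to (1)--(3), and observe that (3) becomes easy if a weak enough statement is carried through the induction on the degree. Say that a family $X$ of curves \emph{acquires a node} if some curve in $\overline X$ has a node off $L$ which is smoothed in $X$. That curve may be reducible or nonreduced, and it may contain $L$.

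This property is easy to verify, because it passes to $X$ from any subfamily of $\overline X$. If $\overline X$ contains the curves $L+C$, where $C$ runs through a family of degree $d-1$ which acquires a node, then $X$ acquires the same node. What happens at the tacnodes of $L+C$ plays no role. The property is also sufficient. Keeping a node is one equation, so it defines a divisor in $\overline X$. A dimension count shows that along a divisor one cannot both gain a node and split off $L$, and that the general member of our divisor is a nodal curve of genus $g-1$ with the original contact. Thus we need no deformation spaces of tacnodes, no stable maps or tropical curves, and no combinatorics of degeneration types.

Much of what we use is classical. Lemma \ref{severi} goes back to Severi. Lemma \ref{bound} is the dimension bound of Zariski \cite{Zar82} and Arbarello--Cornalba \cite{AC81}, in the form with tangencies of \cite[\S2]{CH98}. Proposition \ref{divisors}(a) is a weak version of \cite[Theorem 1.2]{CH98}, proved by the same kind of count as there and in \cite[\S3.1]{Ty07}. We include their proofs, which are short in the form we need. The closest precedent for the main step is the work of Chen \cite{Ch16}, who uses the fact that the boundary divisor $\Delta_0\subset\overline M_g$ is ${\mathbb Q}$-Cartier to carry a node from a special K3 surface to a general one. Zahariuc \cite[Proposition 5.2]{Za17} likewise passes between components of a special fiber by cutting with a Cartier divisor. What appears to be new is the inductive statement above, together with the computation of monodromy with fixed tangencies in \S\ref{rational section}.

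The ground field is $\CC$. Neighborhoods are taken in the classical topology, and ``general'' refers to a dense Zariski open subset.

\section{Notation and preliminaries}

\subsection{Generalized Severi varieties}
Let $L\subset\PP^2$ be the line at infinity of the affine plane $\Aff^2$, whose points we write as $(x,y)=[x:y:1]$. A \emph{plane curve} is an effective divisor on $\PP^2$, and closures of families are taken in $|\OO_{\PP^2}(d)|$. The \emph{genus} of a reduced curve $C$ with normalization $\tilde C$ is $g(C)=1-\chi(\OO_{\tilde C})$. Thus $g(C)-1$ is additive over irreducible components.

\begin{defn}
A plane curve is \emph{admissible} if it is reduced, does not contain $L$, and all its singular points are nodes lying in $\Aff^2$. It may be reducible.

Let $\Lambda=(p_1,\dots,p_n)$ be distinct points of $L$. Let ${\mathbf m}_f=(m^f_1,\dots,m^f_n)$ and ${\mathbf m}_v=(m^v_1,\dots,m^v_k)$, with $n,k\ge0$, be lists of positive integers with total sum $d\geq 1$. The \emph{generalized Severi variety} $V_{d,g}(\Lambda,{\mathbf m}_f;{\mathbf m}_v)$ consists of the irreducible admissible curves $C$ of genus $g$ whose intersection divisor $C\cdot L$ equals
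\[
D_\xi=\sum_{i=1}^n m^f_ip_i+\sum_{j=1}^k m^v_j\xi_j
\]
for some distinct points $\xi_1,\dots,\xi_k\in L\setminus\Lambda$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
For any distinct points $p_1,\dots,p_n$, any multiplicities as above, and $0\le g\le\binom{d-1}2$, the variety $V_{d,g}(\Lambda,{\mathbf m}_f;{\mathbf m}_v)$ is nonempty and irreducible, of dimension $2d+g+k-1$.
\end{thm}

For general $\Lambda$, the irreducibility is \cite[Theorem 1.6]{Za17}. For $n=0$ and ${\mathbf m}_v=(1,\dots,1)$ the variety is a dense open subset of $V_{d,g}$, and we recover Harris's theorem.

We will mostly fix the whole intersection with $L$. Let $D$ be an effective divisor of degree $d$ on $L$, and let $\Aff(D)$ be the set of curves with $C\cdot L=D$. Their equations are $f_D+h$, where $f_D(x,y)$ is a fixed form of degree $d$ and $\deg h\le d-1$. So $\Aff(D)$ is an affine space of dimension $\binom{d+1}2$. Its closure is a projective space, whose hyperplane at infinity consists of the curves containing $L$. Let $U(D)\subset\Aff(D)$ be the Zariski open set of admissible curves. Let $U_g(D)\subset U(D)$ be the locally closed set of those of genus $g$, that is, with $\binom{d-1}2-g$ nodes, and let $V_g(D)\subset U_g(D)$ be the set of irreducible ones.

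\subsection{Smoothing nodes}\label{sheets}
Let $C$ be any plane curve with a node at $z\in\Aff^2$. Fix an affine chart of $|\OO_{\PP^2}(d)|$ around $C$, so that each nearby curve $C'$ has a definite equation $f'(x,y)$. By the Morse lemma with parameters, near $z$ we can write
\begin{equation}\label{morse}
f'=uv+\tau_z(C'),
\end{equation}
where the local coordinates $u,v$ and the critical value $\tau_z(C')$ depend holomorphically on $C'$. Near $z$, the curve $C'$ has one node if $\tau_z(C')=0$ and is smooth otherwise. The differential of $\tau_z$ at $C$ sends a variation $h$ of the equation to $h(z)$.

\begin{lem}\label{severi}
Let $C\in U(D)$, with set of nodes $N$. The functions $\tau_z$, $z\in N$, are part of a system of local coordinates on $\Aff(D)$ at $C$.
\end{lem}

\begin{proof}
Let $\phi:\tilde C\to\PP^2$ be the normalization map. Adjunction gives an exact sequence
\[
0\longrightarrow\OO_{\PP^2}(-1)\longrightarrow{\mathcal I}_N(d-1)\longrightarrow\phi_*\bigl(\omega_{\tilde C}(2\phi^*L)\bigr)\longrightarrow0 .
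\]
The outer terms have no $H^1$, so $N$ imposes independent conditions on polynomials of degree at most $d-1$.
\end{proof}

A small polydisc around $C\in U(D)$ in these coordinates is the disjoint union of the \emph{sheets}
\[
B_S=\{\tau_z\ne0\text{ for }z\in S,\ \ \tau_z=0\text{ for }z\in N\setminus S\},\qquad S\subset N.
\]
The sheet $B_S$ consists of curves of genus $g=g(C)+|S|$. It is a connected manifold of dimension $\binom{d+1}2-\binom{d-1}2+g=2d+g-1$, and its closure contains $B_T$ for all $T\subset S$. By \eqref{morse}, the normalization of a member of $B_S$ is obtained topologically from $\tilde C$ by joining the two preimages of each $z\in S$ with a tube. So the members of $B_S$ are irreducible exactly when the nodes in $S$ connect all the components of $C$.

Taking $S=\emptyset$, we see that $U_g(D)$ is smooth of pure dimension $2d+g-1$. We call its connected components, which are irreducible, \emph{strata}. The set $V_g(D)$ is a union of strata. A stratum $X$ with $C\in\overline X$ contains one of the sheets at $C$, so $\overline X$ contains the neighborhood $B_\emptyset$ of $C$ in its own stratum. Therefore
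\begin{equation}\label{frontier}
\text{if $\overline X$ contains an admissible curve, it contains the stratum of that curve.}
\end{equation}
The translations of $\Aff^2$ form a connected group fixing $L$ pointwise, so they preserve every stratum.

\begin{rmk}\label{reduction}
To prove Theorem \ref{main}, it is enough to show that $V_g(D)$ is nonempty and irreducible for all $D$ and all $0\le g\le\binom{d-1}2$. Indeed, the spaces $\Aff(D_\xi)$ form an affine bundle over the connected $k$-dimensional manifold of tuples $\xi$. Inside this bundle, $\hat V=\{(C,\xi):C\in V_g(D_\xi)\}$ is locally cut out by the functions $\tau_z$. By Lemma \ref{severi}, $\hat V$ is a manifold and $(C,\xi)\mapsto\xi$ is a submersion. If the fibers are nonempty and connected, then $\hat V$ is connected, hence irreducible, of dimension $2d+g+k-1$. It maps onto the generalized Severi variety with finite fibers.
\end{rmk}

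\subsection{The dimension bound}
Fix a finite set $\Lambda\subset L$. Let $\Gamma$ be a smooth projective curve, possibly disconnected, with a finite map $\phi:\Gamma\to\PP^2$ sending no component into $L$. Its \emph{weight} is
\[
w(\Gamma)=2\deg\phi^*L+g(\Gamma)-1+\#\phi^{-1}(L\setminus\Lambda).
\]
The weight is additive over components and positive on each. It increases strictly when a component is replaced by a connected cover of degree at least two, since the first term increases and the others do not decrease. Hence, for a finite surjective map $\Gamma'\to\Gamma$ of such curves over $\PP^2$,
\begin{equation}\label{cover}
w(\Gamma)\le w(\Gamma'),\quad\text{with equality only if $\Gamma'\to\Gamma$ is an isomorphism.}
\end{equation}

\begin{lem}\label{bound}
Let $W\subset|\OO_{\PP^2}(d)|$ be an irreducible variety whose general member $C$ is reduced and does not contain $L$. Then $\dim W\le w(\tilde C)$. If equality holds and $C$ has at most one branch at each point of $\Lambda$, then $C$ is admissible.
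\end{lem}

\begin{proof}
Near the general point $C$, the variety $W$ is smooth and the normalization maps $\phi=(x,y):\tilde C\to\PP^2$ vary in a smooth family. The points over $L$ and over the singular points move in disjoint sections. Their orders of contact with $L$ are constant, and so are the coincidences among their images.

Write a dot for the derivative along a tangent vector to $W$ at $C$, and set
\[
\omega=\det(\dot\phi,d\phi)=\dot x\,dy-\dot y\,dx .
\]
This does not depend on the local parameters used to compute $\dot\phi$, so it is a differential on $\tilde C$, holomorphic over $\Aff^2$. If $\omega=0$, then $\dot\phi$ is tangent to $C$. The equation $f$ of $C$ then satisfies $\dot f=-df(\dot\phi)=0$ on $C$, so $\dot f$ is a multiple of $f$ and the tangent vector is zero.

Choose the coordinates so that $[0:1:0]\notin C$. At a point $q$ of multiplicity $m\geq 1$ in $\phi^*L$, take a local parameter $s$ such that, throughout the family, $x=s^{-m}$ and $y/x=u_0+u_1s+\cdots$. Then
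\begin{equation}\label{pole}
\omega=m\,(\dot u_0+\dot u_1s+\cdots)\,s^{-2m-1}ds .
\end{equation}
Here $\phi(q)=[1:u_0:0]$, so $\dot u_0=0$ if $\phi(q)\in\Lambda$. Let $\Xi$ be the reduced divisor $\phi^{-1}(L\setminus\Lambda)$. We have embedded $T_CW$ in the space of sections of ${\mathcal N}=\omega_{\tilde C}(2\phi^*L+\Xi)$, which has dimension $w(\tilde C)$ by Riemann--Roch.

Suppose that equality holds, so that every section of ${\mathcal N}$ arises as an $\omega$. Let $E$ be an effective divisor of degree at most $3$ on $\tilde C$, and of degree at most $1$ on each component which is a line. Then $H^1({\mathcal N}(-E))=0$, so $\omega$ can be prescribed arbitrarily on $E$. We use this three times.

First, let $a_1,\dots,a_r$, with $r\le3$, be distinct points over a singular point $z\in\Aff^2$, and let $v$ be the velocity of $z$. The values $\omega(a_i)=\det(v,d\phi(a_i))$ are arbitrary, so the vectors $d\phi(a_i)\in\CC^2$ are linearly independent. Hence $z$ is a node.

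Second, two points of $\Xi$ with the same image would always have the same $\dot u_0$, whereas by \eqref{pole} these two values are arbitrary. With the hypothesis on $\Lambda$, this shows that $C$ has one branch at each point of $C\cap L$.

Third, such a branch is smooth if $m=1$. If $m\ge2$, taking $E=2q$ in \eqref{pole} shows that $\dot u_1$ can be nonzero. So $u_1\ne0$ for general $C$, and the branch is again smooth.
\end{proof}

\section{Rational curves}\label{rational section}

This section settles genus zero and supplies part (2) of the strategy. Without contact conditions the result is in \cite{Ha86}; see \cite{La19} for toric surfaces. We compute near curves with a point of multiplicity $d-1$, since these exist for every $D$.

\begin{prop}\label{rational}
The variety $V_0(D)$ is nonempty and irreducible. Its monodromy acts on the nodes of a member as the full symmetric group.
\end{prop}

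\begin{proof}
Write $D=\sum_{i=1}^n m_ip_i$, and choose coordinates so that $p_i=[1:\lambda_i:0]$ with $\lambda_i\ne0$. Let $\MM$ be the space of maps $\phi=[P:R:Q]:\PP^1\to\PP^2$, where $P(t),R(t)$ are polynomials of degree at most $d$ and
\[
Q=\prod_{i=1}^n(t-q_i)^{m_i},\qquad q_i\in\CC\text{ distinct},\qquad P(q_i)\ne0,\qquad R(q_i)=\lambda_iP(q_i).
\]
It is open in a vector bundle of rank $2d+2-n$ over the space of the $q_i$. So it is smooth and irreducible of dimension $2d+2$. Every member of $V_0(D)$ is parametrized by some $\phi\in\MM$.

For $P$ of degree $d-1$ with no root among the $\lambda_i$, we may take $q_i=\lambda_i$ and
\[
\phi_P=[P:tP:Q].
\]
Since $t=y/x$, this map is an embedding away from the roots of $P$. The roots go to the origin, and a simple root $t_j$ gives a smooth branch of slope $t_j$. In particular, a general $\phi\in\MM$ is birational onto its image. The image determines such a map up to $\mathrm{Aut}(\PP^1)$, so the images form a family of dimension at least $2d-1$. By Lemma \ref{bound} with $\Lambda=\{p_1,\dots,p_n\}$, the general image is admissible. Thus a dense Zariski open subset $\MM^\circ\subset\MM$ maps onto $V_0(D)$, which proves the first assertion.

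For the second, assume $d\ge4$, since otherwise there is at most one node. Let $\MM'\supset\MM^\circ$ be the Zariski open set of immersions whose branches are pairwise transverse. The unordered pairs of distinct points of $\PP^1$ with the same image form a finite covering space of $\MM'$, which over $\MM^\circ$ is the covering by nodes. Loops in $\MM'$ can be pushed into $\MM^\circ$, so it suffices to compute the monodromy group $G$ over $\MM'$.

Take as base point a map $\phi_P$ such that $P$ has distinct roots $t_1,\dots,t_{d-1}$. The fiber is the set of all pairs $\{t_i,t_j\}$. Moving the roots in $\CC\setminus\{\lambda_1,\dots,\lambda_n\}$ shows that $G$ contains the group $S_{d-1}$ permuting the indices. It remains to find in $G$ the transposition
\begin{equation}\label{swap}
\{t_1,t_3\}\longleftrightarrow\{t_2,t_3\}.
\end{equation}
Indeed, its conjugates exchange any two pairs with a common element, and these transpositions generate the full symmetric group.

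Let $t_1$ and $t_2$ come together at $0$. That is, work near $\phi_0=\phi_{P_0}$, where $P_0=t^2\prod_{j=3}^{d-1}(t-t_j)$ and the $t_j$ are distinct, nonzero and different from the $\lambda_i$. For $\phi=(x(t),y(t))$ near $\phi_0$ and $j\ge3$, the branch of $\phi$ near $t_j$ is a graph $y=h_j(x)$, with $h_j$ depending holomorphically on $\phi$. It meets the branch near $t=0$ at the zeros of
\[
F_j(t)=y(t)-h_j(x(t)).
\]
For $\phi_0$ we have $F_j=x\cdot(t-t_j+O(x))$, which has a double zero at $t=0$. By Weierstrass preparation, $F_j$ is a unit times $t^2+\alpha_jt+\beta_j$, where $\alpha_j,\beta_j$ are holomorphic functions of $\phi$ vanishing at $\phi_0$. At $\phi_0$, the differential of the discriminant $\Delta_j=\alpha_j^2-4\beta_j$ is a nonzero multiple of that of the function $\phi\mapsto F_j(0)$.

These differentials are independent. To see this, take any polynomial $b$ of degree at most $d$ with $b(0)=0$, and consider the path
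\[
\phi_\varepsilon=[P_0:tP_0+\varepsilon b:Q_\varepsilon]\in\MM,
\]
where $q_i(\varepsilon)$ is the simple root of $(t-\lambda_i)P_0+\varepsilon b$ near $\lambda_i$. It sends $0$ to the origin and $t_j$ to $(0,\varepsilon b(t_j)/Q_\varepsilon(t_j))$. So along this path $F_j(0)=-\varepsilon b(t_j)/Q_\varepsilon(t_j)$, and the numbers $b(t_j)$ are arbitrary.

Thus $\Delta_3,\dots,\Delta_{d-1}$ are part of a coordinate system at $\phi_0$. Choose a small loop in $\MM'$, based at a nearby $\phi_P$, which winds once around $\Delta_3=0$ and does not wind around $\Delta_j=0$ for $j>3$. It performs the exchange \eqref{swap}, and fixes $\{t_1,t_j\}$ and $\{t_2,t_j\}$ for $j>3$. It fixes $\{t_i,t_j\}$ for $i,j\ge3$, because those two branches are transverse already for $\phi_0$. It must then also fix the only remaining pair, $\{t_1,t_2\}$.
\end{proof}

\section{New nodes}

\subsection{The definition}
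Let $X$ be a stratum.

\begin{defn}
A node $z\in\Aff^2$ of a curve $C\in\overline X$ is \emph{new} if $\tau_z$ does not vanish identically on any neighborhood of $C$ in $\overline X$. We say that $X$ \emph{acquires a node} if some curve in $\overline X$ has a new node.
\end{defn}

Nothing is required of $C$ away from $z$. The members of $X$ itself have no new nodes, since near them $\overline X$ is the sheet $B_\emptyset$.

\begin{lem}\label{inherit}
Let $X'$ be a stratum which acquires a node, and let $E$ be a plane curve such that $E+X'\subset\overline X$. Then $X$ acquires a node.
\end{lem}

\begin{proof}
Let $z$ be a new node of $C\in\overline{X'}$. Since $X'$ is invariant under translations, we may assume that $z\notin E$. Then adding $E$ changes nothing near $z$, so $z$ is a new node of $E+C\in\overline X$.
\end{proof}

\subsection{The Caporaso--Harris count, with a node}
Both parts of the next proposition come from the single inequality \eqref{count} below.

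\begin{prop}\label{divisors}
Let $X\subset U_g(D)$ be a stratum of curves of degree $d\ge2$, and let $W\subset\overline X$ be an irreducible closed subvariety of codimension one. Write a general member of $W$ as $eL+C$, where $C$ does not contain $L$.

\emph{(a)} If $e>0$, then $e=1$, the curve $C$ is admissible, and its stratum $X'$ satisfies $L+X'\subset\overline X$. Moreover $g=g(C)-1+k$, where $k$ is the number of points of $C\cap L$ outside the support of $D$.

\emph{(b)} If $eL+C$ has a new node, then $e=0$ and $C\in U_{g-1}(D)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the support of $D$. Put $\nu=1$ if $eL+C$ has a new node $z$, and $\nu=0$ otherwise. In both cases of the statement, $e+\nu\ge1$. Note that $C\ne0$, because $\dim W=2d+g-2\ge d-1>0$.

Choose a holomorphic map $t\mapsto C_t$ from a disc to $\overline X$, with $C_0=eL+C$ and $C_t\in X$ for $t\ne0$. If $\nu=1$, choose it so that also $\tau_z(C_t)\ne0$ for $t\ne0$. Let ${\mathcal S}$ be the normalization of the surface $\{(p,t):p\in C_t\}$. Let $\Gamma$ be its fiber over $0$ and $\phi:{\mathcal S}\to\PP^2$ the projection. After replacing $t$ by a sufficiently divisible power and normalizing again, $\Gamma$ is generically reduced. It is then reduced, being a Cartier divisor on a normal surface. The nearby fibers are smooth, so they are the normalizations of the $C_t$, and $\chi(\OO_\Gamma)=1-g$ by flatness. The map $\phi$ is finite on $\Gamma$, and $\phi_*\Gamma=eL+C$.

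At most $e$ components of $\Gamma$ map onto $L$. Let $\Gamma'$ be the normalization of the union of the others. A point $a\in\Gamma$ with $b(a)$ branches has $\delta$-invariant at least $b(a)-1$, so
\begin{equation}\label{genus}
g\ \ge\ g(\Gamma')-e+\sum_{a\in\Gamma}\bigl(b(a)-1\bigr).
\end{equation}
Let $k'$ be the number of points of $\Gamma'$ over $L\setminus\Lambda$, and let $\sigma$ be the number of points of $\Lambda$ with more than one preimage in $\Gamma'$. We claim that the sum in \eqref{genus} is at least $k'+\sigma+\nu$.

The set $\phi^{-1}(L)\subset{\mathcal S}$ is locally defined by one equation, so it has no isolated points. For $t\neq0$, the curve $C_t$ meets $L$ only in $\Lambda$ and is smooth there. Hence $\phi^{-1}(L)$ consists of the components of $\Gamma$ over $L$, together with one section of the family over each point of $\Lambda$. It follows that every point $a\in\Gamma$ over $L$, with at most one exception over each point of $\Lambda$, has a branch mapping into $L$. For such a point, $b(a)-1$ is at least the number of its preimages in $\Gamma'$. For an exceptional point it is at least that number minus one. So the points over $L$ contribute at least $k'+\sigma$. If $\nu=1$, then near $(z,0)$ the surface $\{(p,t):p\in C_t\}$ has equation $uv+\tau_z(C_t)=0$. This hypersurface has at most an isolated singularity, so it is already normal. Thus $\Gamma$ has a node over $z$, which contributes $1$. This proves the claim.

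The curve $C_{\rm red}$ determines $eL+C$ up to finitely many choices, so it moves in a family of dimension $\dim W$. Lemma \ref{bound}, \eqref{cover} and \eqref{genus} now give
\begin{equation}\label{count}
\begin{aligned}
2d+g-2=\dim W\ \le\ w\bigl(\widetilde{C_{\rm red}}\bigr)\ \le\ w(\Gamma')&=2(d-e)+g(\Gamma')-1+k'\\
&\le 2d+g-1-(e+\nu+\sigma).
\end{aligned}
\end{equation}
Therefore $e+\nu=1$, $\sigma=0$, and equality holds throughout. By \eqref{cover}, the curve $C=\phi_*\Gamma'$ is reduced, with normalization $\Gamma'$. By Lemma \ref{bound} it is admissible. In particular $k'=k$, and
\[
\dim W=2d+g-2=2(d-e)+g(C)-1+k .
\]
If $\nu=1$, then $e=0$. So $C\in U(D)$, $k=0$ and $g(C)=g-1$, which proves (b).

If $e=1$, we get $g=g(C)-1+k$. As $L+C$ moves in $W$, the divisor $C\cdot L$ depends on at most $k$ parameters. So the members of $W$ giving the same divisor as $L+C$ form a locus whose dimension at $L+C$ is at least
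\[
\dim W-k=2(d-1)+g(C)-1=\dim X'.
\]
Near $L+C$ this locus lies in $L+X'$, because the genus is constant near a general point of $W$. As $X'$ is irreducible and $W$ is closed, $L+X'\subset W$. This proves (a).
\end{proof}

\begin{cor}\label{drop}
If a stratum $X\subset U_g(D)$ acquires a node, then $\overline X$ meets $U_{g-1}(D)$.
\end{cor}

\begin{proof}
Let $z$ be a new node of $C\in\overline X$. Choose an irreducible analytic branch of $\overline X$ at $C$ on which $\tau_z$ is not identically zero. The zero set $Z$ of $\tau_z$ on this branch is nonempty, of pure codimension one, and every member of $Z$ has a new node. Hence $Z$ lies in the proper algebraic subset $\overline X\setminus X$ of $\overline X$. For dimension reasons, $Z$ contains a nonempty classical open subset of a codimension one component $W$ of $\overline X\setminus X$. So it contains a general member of $W$, and Proposition \ref{divisors}(b) applies.
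\end{proof}

\section{Proof of the main theorem}

In \S\ref{induction} we show by induction on the degree that strata acquire nodes. In \S\ref{conclusion} we use Corollary \ref{drop} to reach a rational curve, and finish by monodromy.

\subsection{The induction on the degree}\label{induction}
Splitting off $L$ can trade genus for points at infinity, so the hypothesis of the next proposition counts both.

\begin{prop}\label{acquire}
Let $X$ be a stratum. Suppose that some $C\in X$ has an irreducible component $C_1$ with $g(C_1)+\#(C_1\cap L)\ge2$. Then $X$ acquires a node.
\end{prop}

\begin{proof}
Let $X\subset U_g(D)$. We use induction on $d=\deg D$. For $d=1$ the hypothesis cannot hold. For $d\geq 2$ there are three cases.

\emph{The curve $C$ is reducible.} Write $C=E+C_1$, and let $X_1$ be the stratum of $C_1$. The curves $C_1'\in X_1$ for which $E+C_1'$ is admissible form a Zariski open neighborhood of $C_1$, which is connected and dense in $X_1$. The corresponding curves $E+C_1'$ have genus $g$, so they lie in $X$. Hence $E+X_1\subset\overline X$. By induction $X_1$ acquires a node, and by Lemma \ref{inherit} so does $X$.

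\emph{The curve $C$ is irreducible and $g=0$.} Then $X=V_0(D)$ by Proposition \ref{rational}. By hypothesis $D=D'+D''$, where $D'$ and $D''$ are nonzero effective divisors with disjoint supports. Choose $C'\in V_0(D')$ and $C''\in V_0(D'')$. After a general translation of $C''$, they meet transversally at smooth points in $\Aff^2$, so $C'+C''\in U_{-1}(D)$. For $z\in C'\cap C''$, the sheet $B_{\{z\}}$ consists of irreducible curves of genus $0$. It therefore lies in $X$, and $z$ is a new node.

\emph{The curve $C$ is irreducible and $g>0$.} The projective variety $\overline X$ meets the hyperplane at infinity of $\Aff(D)$ in a nonempty set of pure codimension one. Apply Proposition \ref{divisors}(a) to one of its components. We obtain an admissible curve $C'$ of degree $d-1$ whose stratum $X'$ satisfies $L+X'\subset\overline X$, and whose components $C'_j$ satisfy
\[
0<g=g(C')-1+k\le\sum_j\bigl(g(C'_j)-1+\#(C'_j\cap L)\bigr).
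\]
Some term of the sum is positive. By induction $X'$ acquires a node, and by Lemma \ref{inherit} so does $X$.
\end{proof}

\subsection{Conclusion}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{reduction}, we must show that $V_g(D)$ consists of exactly one stratum when $0\le g\le\binom{d-1}2$.

We first check that the closure of any stratum $X\subset V_g(D)$ meets $V_0(D)$. Choose $C\in\overline X\cap U(D)$ of least genus, and let $Y$ be its stratum. By \eqref{frontier} we have $\overline Y\subset\overline X$. By minimality and Corollary \ref{drop}, $Y$ does not acquire a node. So by Proposition \ref{acquire}, all components of $C$ are rational. Now $X$ contains a sheet $B_S$ at $C$. The members of $X$ are irreducible, so the nodes in $S$ connect the components of $C$. Choose $T\subset S$ connecting them as a tree. Then $B_T\subset\overline X$ consists of irreducible curves of genus $0$, as required.

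Consider the pairs $(C,S)$, where $C\in V_0(D)$ and $S$ is a set of $g$ nodes of $C$. By Proposition \ref{rational}, they form a nonempty connected covering space of $V_0(D)$. Assign to $(C,S)$ the stratum of $V_g(D)$ containing the sheet $B_S$ at $C$. This assignment is locally constant, hence constant. By the previous paragraph, every stratum of $V_g(D)$ is among its values. So there is exactly one.
\end{proof}

\end{document}
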